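\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sm}{\setminus}

\title{Colouring non-orientable antiprismatic graphs\\ without the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is \emph{prismatic} when each vertex outside a triangle is adjacent to exactly one vertex of that triangle. Preissmann, Robin and Trotignon showed that a minimum clique cover of a non-orientable prismatic graph, that is, an optimal colouring of its complement, can be found in time $O(n^{7.5})$. Their proof goes through the fourteen classes of the structure theorem of Chudnovsky and Seymour, as corrected by Javadi and Hajebi.

We give a short proof that starts from the definitions. It shows that a non-orientable prismatic graph has only $O(n^4)$ sets of pairwise disjoint triangles. Completing each of them by a maximum matching solves the problem in time $O(n^{6.5})$.
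\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $n$ is the number of vertices of the graph under discussion. A \emph{clique} is a set of mutually adjacent vertices, and a \emph{triangle} is a clique of size three. A \emph{clique cover} is a partition of the vertex set into cliques. The \emph{clique cover problem} asks for one with as few cliques as possible, so it is the colouring problem in the complement.

A graph is \emph{prismatic} if, whenever $T$ is a triangle and $v\notin T$ is a vertex, exactly one vertex of $T$ is adjacent to $v$. Complements of prismatic graphs are called \emph{antiprismatic}. They form one of the few classes defined by forbidden induced subgraphs on four vertices for which Lozin and Malyshev~\cite{LM} left the complexity of colouring open. Chudnovsky and Seymour described all prismatic graphs, treating the \emph{orientable} ones in~\cite{CS1} and the \emph{non-orientable} ones in~\cite{CS2} (see Section~\ref{sec:def} for the definition). Javadi and Hajebi~\cite{JH} later supplied a class that was missing from the second description.

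The main theorem of Preissmann, Robin and Trotignon~\cite{PRT} is that the clique cover problem can be solved in time $O(n^{7.5})$ for non-orientable prismatic graphs. By inspecting the fourteen classes of the description, they prove that if such a graph has more than $27$ vertices, then some five vertices meet all its triangles. They then try every set of disjoint triangles and cover the remaining vertices with the help of a maximum matching. Section~6 of~\cite{PRT} reports a shorter argument due to Hajebi. It draws on several intermediate results of~\cite{CS2}, and gives $15$ vertices instead of five and running time $O(n^{17.5})$. Robin and Robinson~\cite{RR} later applied the method of~\cite{PRT} to co-bridge-free prismatic graphs.

We prove the theorem of~\cite{PRT}, with a better exponent, and without using any earlier result on prismatic graphs.

\begin{theorem}\label{t:main}
A minimum clique cover of a non-orientable prismatic graph can be computed in time $O(n^{6.5})$.
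\end{theorem}

The algorithm is essentially that of~\cite{PRT}, and what is new is its analysis. There is no need to find a very small set of vertices meeting all triangles, because a vertex that lies in a bounded number of triangles costs only a constant factor in the enumeration. We find a set of at most $15$ vertices meeting all triangles, and show by a parity argument that at most four of them lie in many triangles. The only result we use without proof is that a maximum matching can be computed in time $O(n^{2.5})$, due to Micali and Vazirani~\cite{MV}.

\subsection*{Outline}

Section~\ref{sec:def} expresses orientability in terms of signs of cycles. Section~\ref{sec:no} bounds the number of sets of disjoint triangles. Section~\ref{sec:col} deduces Theorem~\ref{t:main}, and Section~\ref{sec:concl} discusses the limits of the argument.

\section{Notation and basic facts on prismatic graphs}\label{sec:def}

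We write $G[X]$ for the subgraph of $G$ induced by $X$. A \emph{hitting set} is a set of vertices that meets every triangle. A \emph{packing} is a set of pairwise disjoint triangles, possibly empty.

The following facts are immediate from the definition of a prismatic graph $G$, and we use them freely. Induced subgraphs of $G$ are prismatic. No clique of $G$ has four vertices. Each edge lies in at most one triangle, so distinct triangles share at most one vertex. The edges between two disjoint triangles form a perfect matching.

\subsection*{Orientations and negative cycles}

Let $G$ be prismatic, and give each triangle one of its two cyclic orders. Two disjoint triangles \emph{agree} if the matching between them carries the order of one to the order of the other, and they \emph{disagree} otherwise. The graph $G$ is \emph{orientable} if the orders can be chosen so that every two disjoint triangles agree. This property passes to induced subgraphs.

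Let $\Gamma(G)$ be the graph whose vertices are the triangles of $G$, two being adjacent when they are disjoint. A cycle of $\Gamma(G)$ is \emph{negative} if an odd number of its edges join triangles that disagree. Reversing the order of one triangle switches the status of every edge of $\Gamma(G)$ incident with it, so being negative does not depend on the chosen orders. A negative cycle of length three is a \emph{negative triple}. Our first lemma is an instance of Harary's theorem on balanced signed graphs~\cite{Har}.

\begin{lemma}\label{l:balance}
A prismatic graph $G$ is orientable if and only if $\Gamma(G)$ has no negative cycle.
\end{lemma}

\begin{proof}
If all disjoint triangles agree, then no cycle is negative. Conversely, take a spanning tree of each component of $\Gamma(G)$, and choose the orders so that there is agreement along these trees. A disagreement on any other edge would close a negative cycle.
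\end{proof}

\begin{lemma}\label{l:cone}
If a triangle $T$ is disjoint from all triangles of a negative cycle $S_1\dots S_k$, then $T,S_i,S_{i+1}$ is a negative triple for some $i$ (indices modulo $k$).
\end{lemma}

\begin{proof}
Add up the numbers of disagreements in the $k$ triples. Each pair $T,S_i$ is counted twice and each pair $S_i,S_{i+1}$ once, so the total is odd.
\end{proof}

\begin{lemma}\label{l:triple}
Three pairwise disjoint triangles of a prismatic graph form a negative triple if and only if exactly one triangle meets all three.
\end{lemma}

\begin{proof}
Call them $S_1,S_2,S_3$. Following the matchings from $S_1$ to $S_2$, to $S_3$ and back to $S_1$ defines a permutation $\pi$ of $S_1$. Its fixed points correspond bijectively to the triangles that meet all three. The triple is negative if and only if $\pi$ reverses the cyclic order of $S_1$. A permutation of three elements does so if and only if it is a transposition, that is, has exactly one fixed point.
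\end{proof}

\section{Packings in non-orientable prismatic graphs}\label{sec:no}

This section is devoted to the next statement.

\begin{theorem}\label{t:count}
A non-orientable prismatic graph has $O(n^4)$ packings.
\end{theorem}

The proof uses two lemmas. The first finds a small non-orientable subgraph, and the second gives a condition that forces orientability.

\subsection{A small non-orientable hitting set}

The bound $15$ below is the one obtained by Hajebi~\cite[Section~6]{PRT}. He starts from the theorem that a non-orientable prismatic graph contains one of two small graphs, the rotator and the twister~\cite[6.1]{CS2}. A shortest negative cycle is a coarse substitute for these graphs, and it is enough for our purpose. (The union of a negative triple induces a rotator.)

\begin{lemma}\label{l:W}
Every non-orientable prismatic graph $G$ has a hitting set $W$ such that $|W|\le 15$ and $G[W]$ is non-orientable.
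\end{lemma}

\begin{proof}
Let $S_1\dots S_k$ be a shortest negative cycle of $\Gamma(G)$, and let $U=S_1\cup\dots\cup S_k$. By Lemma~\ref{l:balance}, every set containing $U$ induces a non-orientable graph.

\medskip
\noindent\textbf{Case I: $k\ge4$.} Take $W=U$. There is no negative triple, so $W$ is a hitting set by Lemma~\ref{l:cone}. The cycle has no chord, since a chord would split it into two shorter cycles, one of them negative. Hence each $S_i$ with $4\le i\le k-1$ meets both $S_1$ and $S_2$, and so contains one of the three edges between them. There are thus at most three such triangles, each with at most one vertex outside $S_1\cup S_2$. Together with $S_1,S_2,S_3,S_k$, this gives $|W|\le 12+3$.

\medskip
\noindent\textbf{Case II: $k=3$.} Let $W$ be the union of $U$ and of all triangles that meet at least two of $S_1,S_2,S_3$. Each of the latter contains one of the nine edges between $S_1$, $S_2$ and $S_3$. By Lemma~\ref{l:triple}, three of these edges form a triangle inside $U$. Each of the other six adds at most one vertex, so $|W|\le 9+6$.

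Let $T$ be a triangle disjoint from $U$. By Lemmas~\ref{l:cone} and~\ref{l:triple}, some triangle meets $T$ and two of $S_1,S_2,S_3$. That triangle is included in $W$, so $T$ meets $W$.
\end{proof}

\subsection{Five leaf triangles}

As in~\cite{CS2}, a triangle $T$ is a \emph{leaf triangle at} $h\in T$ if the two vertices of $T\sm\{h\}$ belong to no other triangle.

\begin{lemma}\label{l:leaves}
A prismatic graph with five pairwise disjoint leaf triangles is orientable.
\end{lemma}

\begin{proof}
Let $T_1,\dots,T_5$ be these triangles, with $T_i$ a leaf triangle at $h_i$, and let $H=\{h_1,\dots,h_5\}$. A triangle meets $T_i$ if and only if it contains $h_i$. So if $S,S',T_i$ are pairwise disjoint triangles, the only possible triangle meeting all three consists of $h_i$ and its neighbours in $S$ and $S'$. Lemma~\ref{l:triple} therefore gives the following.

\medskip
\noindent(1) \emph{Pairwise disjoint triangles $S,S',T_i$ form a negative triple if and only if some triangle contains $h_i$ and meets both $S$ and $S'$.}

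\medskip
\noindent(2) \emph{If $R=\{h_i,h_j,z\}$ is a triangle, then $z$ belongs to no other triangle. In particular, $z\notin H$.}

\medskip
Suppose that $z$ belongs to a triangle $S\neq R$. If $z=h_k$ for some $k$, choose $S=T_k$. Whether or not $z\in H$, the triangle $S$ then has at most two vertices in $H$, so there is a vertex $h_l\notin S\cup\{h_i,h_j\}$. Since $S\cap R=\{z\}$, the triangles $S,T_i,T_j,T_l$ are pairwise disjoint.

By~(1), the triple $S,T_i,T_j$ is negative. By Lemma~\ref{l:cone} and~(1), some triangle $R'$ contains $h_l$ and meets two of $S,T_i,T_j$. By symmetry we may assume that $R'$ meets $T_i$, so $h_i\in R'$. Also, $R'$ contains either $h_j$ or a vertex of $S$, and the only neighbour of $h_i$ in $S$ is $z$. Thus $R'$ shares two vertices with $R$, although $h_l\in R'\sm R$. This contradiction proves~(2).

\medskip
\noindent(3) \emph{No negative triple contains two of $T_1,\dots,T_5$.}

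\medskip
Indeed, if $S,T_i,T_j$ is negative, then (1) gives a triangle $\{h_i,h_j,z\}$ with $z\in S$, contrary to~(2).

\medskip
We now choose the cyclic orders. Order $T_1$ arbitrarily, and make $T_2,\dots,T_5$ agree with it. By~(3), they all agree with each other. Any other triangle $S$ has at most two vertices in $H$ by~(2), so it is disjoint from some $T_i$, and we make it agree with one such $T_i$. By~(3) again, every triangle now agrees with every $T_j$ disjoint from it.

Suppose that two disjoint triangles $S$ and $S'$ disagree, and let $I=H\sm(S\cup S')$. By~(2), $I\ne\emptyset$. For each $h_i\in I$, the triple $S,S',T_i$ is negative, so by~(1) there is a triangle $\{h_i,s_i,s'_i\}$ with $s_i\in S$ and $s'_i\in S'$. Both $s_i$ and $s'_i$ lie in two triangles, so (2) shows that neither is in $H$.

The vertex $s_i$ determines its neighbour $s'_i$ in $S'$, and the edge $s_is'_i$ determines $h_i$. Hence the vertices $s_i$ are distinct elements of $S\sm H$, and $|I|+|S\cap H|\le3$. As $|H|=5$, it follows that $S'$ has two vertices in $H$. For any $h_i\in I$, its third vertex is $s'_i$, which lies in a second triangle. This contradicts~(2), so all disjoint triangles agree.
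\end{proof}

\subsection{Counting the packings}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Let $G$ be a non-orientable prismatic graph, and let $W$ be as in Lemma~\ref{l:W}. Write $t(v)$ for the number of triangles containing $v$. We claim that at most four vertices $w\in W$ satisfy $t(w)>276$.

Suppose that five vertices $h_1,\dots,h_5$ of $W$ do. Starting from $W_0=W$, we choose for $i=1,\dots,5$ a triangle $T_i$ containing $h_i$, and set $W_i=W_{i-1}\cup T_i$. To choose $T_i$, call a vertex \emph{forbidden} if it belongs to $W_{i-1}$ or forms a triangle with two vertices of $W_{i-1}$. Since $|W_{i-1}|\le 15+2\cdot 4=23$, at most $23+\binom{23}{2}=276$ vertices are forbidden. The triangles containing $h_i$ are pairwise disjoint apart from $h_i$, so one of them has no forbidden vertex other than $h_i$. Let this one be $T_i$.

By this choice, $T_i\cap W_{i-1}=\{h_i\}$, and $T_i$ is the only triangle of $G[W_i]$ that is not included in $W_{i-1}$. So the triangles of $G[W_5]$ are those of $G[W]$ together with $T_1,\dots,T_5$, and the latter are pairwise disjoint leaf triangles of $G[W_5]$. By Lemma~\ref{l:leaves}, $G[W_5]$ is orientable, and hence so is $G[W]$. This contradiction proves the claim.

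Since $W$ is a hitting set, a packing is determined once we know, for each $w\in W$, which of its triangles contains $w$, if any. As $1+t(w)\le n$ for all $w$, the number of packings is at most
\[
\prod_{w\in W}\bigl(1+t(w)\bigr)\le 277^{15}\,n^4.\qedhere
\]
\end{proof}

\section{Computing a minimum clique cover}\label{sec:col}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given a non-orientable prismatic graph $G$, proceed as follows.

\begin{enumerate}
\item Make a list of the triangles of $G$.
\item Generate all packings by backtracking from the empty one. A packing is extended in turn by each triangle that is disjoint from its members and comes after all of them in the list.
\item For each packing $\mathcal P$, compute a maximum matching $M$ of the graph $G-\mathcal P$ obtained by deleting the vertices of the triangles of $\mathcal P$. Form the clique cover consisting of the triangles of $\mathcal P$, the edges of $M$, and the remaining vertices as singletons.
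\item Output a smallest cover among those formed.
\end{enumerate}

\noindent\textbf{Correctness.} Cliques of $G$ have at most three vertices. So a clique cover consists of a packing $\mathcal P$, a matching $M$ of $G-\mathcal P$ and singletons, and it has $n-2|\mathcal P|-|M|$ members. For a given $\mathcal P$, this number is smallest when $M$ is maximum, and the algorithm tries every $\mathcal P$.

\medskip
\noindent\textbf{Complexity.} Step~1 takes time $O(n^3)$. The list has $O(n^2)$ entries, because each edge lies in at most one triangle. Step~2 reaches each packing once, and finds its extensions in time $O(n^2)$ by scanning the list. Step~3 takes time $O(n^{2.5})$ per packing~\cite{MV}. By Theorem~\ref{t:count}, the total time is $O(n^{6.5})$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The exponent in Theorem~\ref{t:count} is best possible, as the graphs of parallel-square type from~\cite{CS2} show. For $m\ge4$, take vertices $z,p,q,r,s$ and $a_i,b_i,c_i,d_i$ for $1\le i\le m$. The edges are those of the triangles
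\[
zpq,\quad zrs,\quad pa_ib_i,\quad qc_id_i,\quad ra_ic_i,\quad sb_id_i,
\]
together with $a_id_j$ and $b_ic_j$ for $i\ne j$. This graph is prismatic and has $4m+5$ vertices. It is non-orientable, since $zpq$ is the only triangle that meets all of $zrs$, $pa_1b_1$ and $qc_2d_2$. Any four distinct indices $i,j,k,l$ give a packing $\{pa_ib_i,\,qc_jd_j,\,ra_kc_k,\,sb_ld_l\}$, so there are $\Omega(n^4)$ packings.

The constant $277^{15}$ is crude, but it appears only in the analysis: the algorithm never computes $W$ and does not use the threshold $276$. We have not reproved the bound of five on the size of a hitting set from~\cite[Theorem~4.1]{PRT}, which the argument makes unnecessary for the clique cover problem. Finally, orientable prismatic graphs can contain arbitrarily many disjoint triangles, so the enumeration does not extend to them. To our knowledge, the complexity of the problem for that class is still open.

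\end{document}
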